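\documentclass[11pt]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsec}[theorem]{}
\newcommand{\subs}[1]{\begin{subsec}\textbf{#1}\end{subsec}\nopagebreak}
\numberwithin{equation}{section}

\title{The roots of Bernstein-Sato polynomials detected in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary ideal, we determine modulo $\mathbb Z$ the roots of the Bernstein-Sato polynomial that are recovered from the $\nu$-invariants of its reductions modulo $p$. For every reduced plane curve, we prove that the largest root in each class modulo $\mathbb Z$ is recovered. For weighted homogeneous isolated singularities, we give an exact criterion.
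\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B=\mathbb Z[y_1,\ldots,y_n]$ and let $\mathfrak a=(f_1,\ldots,f_r)$, where the $f_i\in B$ are nonzero and have a common complex zero. Write $\mathscr D$ for the complex Weyl algebra in $y_1,\ldots,y_n$. Following \cite{BMS06a}, consider the polynomials $b\in\mathbb C[s]$ that admit an identity
\begin{equation}\label{BS}
b(s_1+\cdots+s_r)\prod_i f_i^{s_i}=\sum_{\bm u}P_{\bm u}\cdot\prod_{u_i<0}\binom{s_i}{-u_i}\prod_i f_i^{s_i+u_i},
\end{equation}
where $\bm u$ runs over finitely many vectors in $\mathbb Z^r$ of coordinate sum $1$, and $P_{\bm u}\in\mathscr D[s_1,\ldots,s_r]$. They form an ideal, whose monic generator is the Bernstein-Sato polynomial $b_{\mathfrak a}(s)$. The roots of $b_{\mathfrak a}(s)$ are negative rational numbers.

Musta\c{t}\u{a}, Takagi, and Watanabe \cite{MTW} showed how to find roots by reduction modulo $p$. Let $\mathfrak a_p$ be the image of $\mathfrak a$ in $B_p:=\mathbb F_p[y_1,\ldots,y_n]$. For $e\geq1$ and a proper ideal $J\subset B_p$ with $\mathfrak a_p\subseteq\sqrt J$, put
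\[
\nu_{\mathfrak a}^J(p^e):=\max\{k\geq0\mid \mathfrak a_p^k\not\subseteq J^{[p^e]}\}.
\]
We call $\alpha\in\mathbb Q$ \emph{detected} if, for infinitely many primes $p$, there are $J$ and $e$ with $\nu_{\mathfrak a}^J(p^e)\equiv\alpha\pmod p$. We say that $\alpha$ is \emph{detected by a multiplier ideal} if one can take $e=1$ and take for $J$ the reductions of one fixed multiplier ideal $\mathcal J(\mathfrak a^\lambda)$. Every detected number is a root of $b_{\mathfrak a}(s)$. It was observed in \cite{MTW} that the converse fails for quadrics, which raises the problem of deciding which roots are detected.

Our first result solves this problem modulo $\mathbb Z$ for all ideals. Denominators are always taken in lowest terms.

\begin{theorem}\label{main}
Let $\gamma\in\mathbb Q$. The following are equivalent:
\begin{enumerate}
\item The class $\gamma+\mathbb Z$ contains a detected root of $b_{\mathfrak a}(s)$.
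\item The class $\gamma+\mathbb Z$ contains a root detected by a multiplier ideal.
\item Some jumping number of $\mathfrak a$ has the same denominator as $\gamma$.
\end{enumerate}
\end{theorem}

Thus the numbers $e^{2\pi i\alpha}$ with $\alpha$ detected are exactly the Galois conjugates of the numbers $e^{2\pi i\lambda}$ with $\lambda$ a jumping number. If no two roots of $b_{\mathfrak a}(s)$ differ by an integer, this determines the detected roots. Otherwise, one has to decide between the roots in a class. For plane curves, we prove the following.

\begin{theorem}\label{ThmA}
Let $f\in\mathbb Z[y_1,y_2]$ define a reduced complex curve, and let $\alpha$ be a root of $b_f(s)$ such that $\alpha+1$ is not a root. Then $\alpha$ is detected by a multiplier ideal. In particular, this holds for every root in $[-1,0)$.
\end{theorem}

There is no restriction on the singularities or on the number of branches, and $-\alpha$ need not be a jumping number. The statement fails for $n=3$. Indeed, $-\frac32$ is the only root in its class for $y_1^4+y_2^4+y_3^4$, and it is not detected, since the jumping numbers have denominators $1$ and $4$.

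Now let $n\geq2$, and let $f\in B$ have an isolated singularity at the origin and be weighted homogeneous of degree $d$ for weights $\bm w\in\mathbb Z_{>0}^n$. The roots of $b_f(s)$ then lie in $\frac1d\mathbb Z$. For $\sigma\in\frac1d\mathbb Z$, set
\[
A_\sigma:=\{\bm a\in\mathbb Z_{>0}^n\mid \bm w\cdot\bm a=\sigma d\}.
\]
For a large prime $p$, let $\lambda$ be the element of $(0,1]\cap\frac1d\mathbb Z$ with $p\lambda-\sigma\in\mathbb Z$. Let $r_p(\sigma)$ be the rank over $\mathbb F_p$ of the matrix
\[
M_p(\sigma):=\bigl(\text{coefficient of }y^{p\bm a-\bm b}\text{ in }f^{p\lambda-\sigma}\bigr)_{\bm a\in A_\lambda,\ \bm b\in A_\sigma}.
\]
An empty matrix has rank $0$.

\begin{theorem}\label{ThmB}
Let $f$ be as above, and let $\sigma\in\frac1d\mathbb Z_{>0}$ with $\sigma\neq1$. Then $-\sigma$ is detected if and only if $r_p(\sigma)>r_p(\sigma-1)$ for infinitely many primes $p$.
\end{theorem}

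The root $-1$ is always detected for a principal ideal, because $\nu_f^{(f)}(p)=p-1$. Below, $\{x\}$ denotes the fractional part of $x$.

\begin{corollary}\label{CorC}
\begin{enumerate}
\item Let $f=y_1^{d_1}+\cdots+y_n^{d_n}$ with $n,d_i\geq2$. The detected roots are $-1$ and the numbers $-\sum_i\{ta_i/d_i\}$, where $t\in\mathbb Z$ is prime to $d_1\cdots d_n$ and $\bm a\in\mathbb Z_{>0}^n$ satisfies $\sum_i a_i/d_i\leq1$.
\item Let $f\in\mathbb Z[y_1,y_2]$ be a form of degree $d\geq3$ without repeated linear factors. All roots of $b_f(s)$ are detected, except possibly the numbers $-2+\frac1m$ with $m\mid d$ and $1<m<d$. For even $d$, the root $-\frac32$ is detected if and only if the smooth projective model of $z^2=f(x,1)$ has non-ordinary reduction at infinitely many primes.
\end{enumerate}
\end{corollary}

The last condition holds for $d=4$ by Elkies' theorem on supersingular primes \cite{Elk87}. To our knowledge, it is open for general curves of higher genus. We do not decide it, and so we do not obtain a list of the detected roots for every ideal. The corollary shows that removing the hypothesis on $\alpha+1$ from Theorem~\ref{ThmA} would settle this question for all hyperelliptic curves $z^2=f(x,1)$ over $\mathbb Q$.

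It was known that all roots are detected for monomial ideals \cite{BMS06b}, and some plane curves were computed in \cite{MTW}. For principal ideals, the relation between jumping numbers, $F$-jumping numbers, and roots that underlies Theorem~\ref{main} is essentially due to Musta\c{t}\u{a} \cite{Mus23}; see also \cite{MZ13}. The use of the Jacobian ideal in the proof of Theorem~\ref{ThmB} follows \cite{BS15}, and the $F$-invariants of diagonal hypersurfaces were studied in \cite{Her15}. Theorem~\ref{ThmA} requires a different tool. Non-exact residue forms are a known source of roots in characteristic zero \cite{Loe88,Est26,BSZ26}. We show, in any dimension, that a non-exact residue on a curve forces a jump of the $\nu$-invariants at infinitely many primes (Proposition~\ref{criterion}). The arithmetic input is the solvable case of Grothendieck's $p$-curvature conjecture \cite{CC85,Bos01,And04}.

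\begin{remark}[The use of AI]
This paper was written by an AI system. No computer calculation enters the proofs.
\end{remark}

\section{Preliminaries}

\subs{Jumps.}
Let $\bm1=(1,\ldots,1)$. Define an $\mathbb F_p$-linear map $\Phi:B_p\to B_p$ by sending $y^{\bm a-\bm1}$, for $\bm a\in\mathbb Z_{>0}^n$, to $y^{\bm a/p-\bm1}$ if $\bm a\in p\mathbb Z^n$ and to $0$ otherwise. Then
\begin{equation}\label{Phi}
\Phi(g^ph)=g\,\Phi(h)\quad\text{and}\quad\ker\Phi=\sum_i\partial_iB_p.
\end{equation}
Every $h\in B_p$ is uniquely a sum $\sum h_{\bm a}^py^{\bm a}$ with $0\leq a_i<p$, and $h_{\bm a}=\Phi(y^{(p-1)\bm1-\bm a}h)$. Hence, for ideals $\mathfrak c,J\subseteq B_p$, the set $\Phi(\mathfrak c)$ is an ideal, and $\mathfrak c\subseteq J^{[p]}$ if and only if $\Phi(\mathfrak c)\subseteq J$.

\begin{definition}
Set $I_k:=\Phi(\mathfrak a_p^k)$ for $k\geq0$. We call $k$ a \emph{jump at $p$} if $I_k\neq I_{k+1}$.
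\end{definition}

\begin{lemma}\label{jumps}
A number $\alpha\in\mathbb Q$ is detected if and only if, for infinitely many $p$, there is a jump $k$ at $p$ with $k\equiv\alpha\pmod p$. One may require $k<rp$.
\end{lemma}

\begin{proof}
Replacing $J$ by $J^{[p^{e-1}]}$ reduces the definition to $e=1$. The equality $k=\nu_{\mathfrak a}^J(p)$ says that $J$ contains $I_{k+1}$ but not $I_k$. So $k$ is a jump. Conversely, a jump $k$ is obtained from $J=I_{k+1}$, which is a proper ideal containing $\mathfrak a_p^{k+1}$.

If $k\geq rp$, then $\mathfrak a_p^k=\mathfrak a_p^{[p]}\mathfrak a_p^{k-p}$, and hence $I_k=\mathfrak a_pI_{k-p}$. Thus if $k\geq rp$ is a jump, so is $k-p$.
\end{proof}

The next statement is the congruence of \cite[Proposition 3.11]{MTW} and \cite{BMS06b}. We include the argument, since we need the bound on $p$ to be independent of $J$.

\begin{proposition}\label{MTWprop}
For $p\gg0$, every jump at $p$ is congruent modulo $p$ to a root of $b_{\mathfrak a}(s)$.
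\end{proposition}

\begin{proof}
For $b=b_{\mathfrak a}$, identity \eqref{BS} is a linear system over $\mathbb Q$ in the coefficients of the $P_{\bm u}$. So we may take these coefficients in $\mathbb Q$. Let $p$ be prime to their denominators and to those of the roots. Substitute $\bm s=\bm k\in\mathbb Z_{\geq0}^r$ with $\sum k_i=k$. The term indexed by $\bm u$ vanishes unless $\bm k+\bm u\in\mathbb Z_{\geq0}^r$. Hence $b_{\mathfrak a}(k)\prod f_i^{k_i}$ is a sum of differential operators applied to elements of $\mathfrak a^{k+1}$. The ideal $I_{k+1}^{[p]}$ contains $\mathfrak a_p^{k+1}$ and is stable under all $\partial_i$. Therefore $b_{\mathfrak a}(k)\not\equiv0\pmod p$ implies $I_k=I_{k+1}$.
\end{proof}

\subs{Multiplier ideals and test ideals.}
The multiplier ideals $\mathcal J(\mathfrak a^c)$ are defined over $\mathbb Q$. We write $\mathcal J(\mathfrak a^c)_p$ for the image of $\mathcal J(\mathfrak a^c)\cap B$ in $B_p$. The jumping numbers are the $\lambda>0$ with $\mathcal J(\mathfrak a^{\lambda-\epsilon})\neq\mathcal J(\mathfrak a^\lambda)$ for all small $\epsilon>0$. They have a common denominator, as one sees on a log resolution.

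The test ideal $\tau(\mathfrak a_p^c)$ is the smallest ideal $J$ such that $\mathfrak a_p^{\lceil cp^e\rceil}\subseteq J^{[p^e]}$ for all $e\geq1$; see \cite{BlMS08}. For every power $q$ of $p$, the pigeonhole principle gives $\mathfrak a_p^{(k+r)q}\subseteq(\mathfrak a_p^k)^{[q]}$. Hence
\begin{equation}\label{sandwich}
\tau(\mathfrak a_p^{(k+r)/p})\subseteq I_k\subseteq\tau(\mathfrak a_p^{k/p}).
\end{equation}

\begin{theorem}[{\cite[Theorem 6.8]{HY03}}]\label{HY}
For each fixed $c\in\mathbb Q_{\geq0}$, we have $\tau(\mathfrak a_p^c)=\mathcal J(\mathfrak a^c)_p$ for all $p\gg0$.
\end{theorem}

\subs{Forms that are exact modulo $p$.}
We use the following case of the $p$-curvature conjecture, due to Bost \cite[Theorem 2.9]{Bos01} and Andr\'e \cite{And04}, who extended work of D.~V. and G.~V. Chudnovsky \cite{CC85}. Consider a vector bundle with connection on a smooth geometrically connected curve over a number field. Suppose that its differential Galois group is solvable, and that its reduction has a full set of horizontal sections at almost all primes. Then the connection becomes trivial on a finite \'etale cover.

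\begin{corollary}\label{exact}
Let $\Gamma$ be a smooth geometrically connected curve over a number field $K$, and let $\eta$ be a regular $1$-form on $\Gamma$. If the reduction of $\eta$ is exact at almost all primes of $K$, then $\eta=dh$ for some $h\in K(\Gamma)$.
\end{corollary}

\begin{proof}
The connection $\nabla(g_1,g_2)=(dg_1-g_2\eta,\,dg_2)$ on $\mathcal O_\Gamma^2$ is unipotent. If $\eta=dh$ modulo a prime, then $(1,0)$ and $(h,1)$ are horizontal there. So $\eta$ has a primitive on a finite cover of $\Gamma$. Its trace, divided by the degree of the cover, is a primitive on $\Gamma$.
\end{proof}

\subs{Periods of plane curve singularities.}
Let $x$ be a singular point of a reduced curve $f=0$ in $\mathbb C^2$. Let $F_v$ be the Milnor fiber over $v$, and let $T$ be the monodromy on $H=H_1(F_v,\mathbb C)$. Write $H_\zeta$ for the generalized $\zeta$-eigenspace of $T$, and $dy=dy_1\wedge dy_2$. For a holomorphic germ $g$ at $x$ and $\delta\in H$, there is a convergent expansion
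\begin{equation}\label{expansion}
\int_{\delta(v)}\frac{g\,dy}{df}=\sum_{\beta\in\mathbb Q_{>0}}v^{\beta-1}\bigl(\ell_\beta(g,\delta)+\ell'_\beta(g,\delta)\log v\bigr).
\end{equation}
The functionals $\ell_\beta(g,\cdot)$ and $\ell'_\beta(g,\cdot)$ vanish on $H_\zeta$ unless $\zeta=e^{2\pi i\beta}$. No logarithms occur when $\delta$ is an eigenvector of $T$. We use the following classical facts.
\begin{enumerate}
\item[(a)] The polynomial $b_{f,x}(s)/(s+1)$ is the minimal polynomial of $-\partial_vv$ on $\Lambda/v\Lambda$, where $\Lambda$ is the saturation under $\partial_vv$ of the lattice of expansions \eqref{expansion} \cite{Mal75}. In particular, if $-\beta$ is a root of this polynomial, then $\ell_\beta$ or $\ell'_\beta$ is nonzero.
\item[(b)] The roots of $b_{f,x}(s)$ lie in $(-2,0)$ \cite{Sai94}.
\item[(c)] The space $\bigoplus_{\zeta\neq1}H_\zeta^*$ has a mixed Hodge structure with Hodge types in $\{0,1\}^2$, whose filtrations respect this decomposition. Its weight filtration is the monodromy filtration centered at $1$. For $0<\beta<1$ and $\zeta=e^{2\pi i\beta}$, each element of $F^1H_\zeta^*$ is of the form $\ell_\beta(g,\cdot)$ \cite{Var82,SS85}.
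\end{enumerate}

\begin{definition}
A rational number $\beta\in(0,1)$ is an \emph{eigenexponent} at $x$ if $\ell_\beta(g,\delta)\neq0$ for some $g$ and some $\delta$ with $T\delta=e^{2\pi i\beta}\delta$.
\end{definition}

\begin{lemma}\label{eigen}
Let $0<\beta<1$.
\begin{enumerate}
\item If $-\beta$ is a root of $b_{f,x}(s)$, then $\beta$ is an eigenexponent at $x$.
\item If $-1-\beta$ is a root of $b_{f,x}(s)$, then $\beta$ or $1-\beta$ is an eigenexponent at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta=e^{2\pi i\beta}$. In both cases $H_\zeta\neq0$ by (a).

Suppose first that $T$ is not semisimple on $H_\zeta$. Since $(T-\zeta)^2=0$ on $H_\zeta$, the nonzero space $(T-\zeta)H_\zeta$ consists of eigenvectors. Its annihilator is $W_1H_\zeta^*$. The part of weight $2$ has type $(1,1)$, so $F^1H_\zeta^*+W_1H_\zeta^*=H_\zeta^*$. Hence some element of $F^1H_\zeta^*$ is nonzero on an eigenvector, and $\beta$ is an eigenexponent by (c).

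Suppose next that $T$ is semisimple on $H_\zeta$, and hence on $H_{\bar\zeta}$. Then $\ell'_\beta=0$, and (1) follows from (a). Moreover, $H_\zeta^*+H_{\bar\zeta}^*$ is a nonzero real Hodge structure of weight $1$. So $F^1$ is nonzero on $H_\zeta^*$ or on $H_{\bar\zeta}^*$, and (2) follows from (c).
\end{proof}

\section{Proof of Theorem \ref{main}}

We first locate the jumps. For a jumping number $\lambda$, write $\nu_\lambda(p)$ for $\nu_{\mathfrak a}^J(p)$ with $J=\mathcal J(\mathfrak a^\lambda)_p$.

\begin{proposition}\label{location}
Fix an integer $L\geq r$. The following hold for all $p\gg0$.
\begin{enumerate}
\item Every jump $k<Lp$ has the form $k=\lambda p+\rho$, where $\lambda\leq L$ is a jumping number and $\rho$ is a root of $b_{\mathfrak a}(s)$.
\item For every jumping number $\lambda\leq L$, there is a jump of the form $\lambda p+\rho$ with $\rho$ a root of $b_{\mathfrak a}(s)$. The largest such jump is $\nu_\lambda(p)$.
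\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be a common denominator of all jumping numbers and all roots. Then $\mathcal J(\mathfrak a^c)$ is constant for $c\in[\frac jN,\frac{j+1}N)$. Let $J_j$ be its reduction modulo $p$. For $p\gg0$ and $0\leq j\leq NL$, choose an integer $k_j$ with
\[
\frac{j+1/4}{N}\leq\frac{k_j}{p}<\frac{k_j+r}{p}\leq\frac{j+3/4}{N}.
\]
Apply Theorem~\ref{HY} to the finitely many exponents $\frac{j+1/4}N$ and $\frac{j+3/4}N$. By \eqref{sandwich}, we obtain $I_{k_j}=J_j$. In particular $I_{k_0}=B_p$, so there is no jump below $k_0$. Enlarging $p$, we may assume by generic freeness that $J_{j-1}\neq J_j$ exactly when $j/N$ is a jumping number. Thus, for $1\leq j\leq NL$, the interval $[k_{j-1},k_j)$ contains a jump exactly when $\lambda=j/N$ is a jumping number. In this case its largest jump is the largest $k$ with $I_k\not\subseteq J_j$, which is $\nu_\lambda(p)$.

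We may also assume that $p\nmid N$ and that $4N|\rho|<p$ for all roots $\rho$. Let $k\in[k_{j-1},k_j)$ be a jump. By Proposition~\ref{MTWprop}, we have $N(k-\rho)=ip$ for a root $\rho$ and an integer $i$. Then
\[
|i-j|\leq\Bigl|\frac{Nk}{p}-j\Bigr|+\frac{N|\rho|}{p}<\frac34+\frac14.
\]
So $i=j$ and $k=\frac jNp+\rho$. Conversely, every integer $\frac jNp+\rho$ with $\rho$ a root lies in $[k_{j-1},k_j)$. Since $k_{NL}>Lp$, both assertions follow.
\end{proof}

We now prove Theorem~\ref{main}. The implication $(2)\Rightarrow(1)$ is trivial.

Assume (1), and let $\alpha\in\gamma+\mathbb Z$ be detected. By Lemma~\ref{jumps} and Proposition~\ref{location}, for infinitely many $p$ there is a jump $\lambda p+\rho\equiv\alpha\pmod p$. There are finitely many roots $\rho$, so the congruence $\rho\equiv\alpha\pmod p$ forces $\rho=\alpha$ once $p$ is large. Then $\lambda p+\alpha\in\mathbb Z$, and hence $\lambda$ and $\alpha$ have the same denominator. This gives (3).

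Assume (3), and let $\lambda$ be such a jumping number. By Dirichlet's theorem, infinitely many primes satisfy $\lambda p+\gamma\in\mathbb Z$. For the large ones, Proposition~\ref{location} with $L\geq\lambda$ gives $\nu_\lambda(p)=\lambda p+\rho$ for a root $\rho$, and necessarily $\rho\in\gamma+\mathbb Z$. One root $\rho$ occurs for infinitely many $p$, which gives (2). $\hfill\Box$

\begin{corollary}\label{fixed}
Let $\alpha$ be a detected root that is the largest root of $b_{\mathfrak a}(s)$ in $\alpha+\mathbb Z$. Then $\alpha$ is detected by a multiplier ideal.
\end{corollary}

\begin{proof}
There are finitely many jumping numbers $\lambda\leq r$. By the proof of $(1)\Rightarrow(3)$, one of them has the property that $\lambda p+\alpha$ is a jump for infinitely many $p$. By the maximality of $\alpha$ and Proposition~\ref{location}(2), this jump is $\nu_\lambda(p)$.
\end{proof}

\section{Proofs of Theorems \ref{ThmA} and \ref{ThmB}}

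\subs{A residue criterion.}
Let $n\geq2$, let $f\in B$ be nonconstant, and let $\alpha\in\mathbb Q$ have denominator $N$. Write $dy=dy_1\wedge\cdots\wedge dy_n$.

\begin{definition}
A \emph{chart} for $(f,\alpha)$ is a smooth affine variety $U$ over $\overline{\mathbb Q}$ together with
\begin{enumerate}
\item an \'etale map $(u,t_1,\ldots,t_{n-1}):U\to\mathbb A^n$ such that $\Gamma:=\{t_1=\cdots=t_{n-1}=0\}$ is an irreducible curve;
\item a morphism $\mu:U\to\mathbb A^n$ and a function $z\in\mathcal O(U)$ that satisfies $z^N=\mu^*f$ and is invertible on $U^\circ:=\{t_1\cdots t_{n-1}\neq0\}$.
\end{enumerate}
For a polynomial $g$, we set $\omega_g:=z^{N\alpha}\mu^*(g\,dy)$. This is an $n$-form on $U^\circ$.
\end{definition}

Let $(t)=(t_1,\ldots,t_{n-1})$. For each $j$, the algebras $\mathcal O(U)/(t)^j$ and $\mathcal O(\Gamma)[t]/(t)^j$ are \'etale over $\overline{\mathbb Q}[u,t]/(t)^j$ and agree modulo $(t)$. So they are canonically isomorphic. This identifies the completion of $\mathcal O(U)$ along $\Gamma$ with $\mathcal O(\Gamma)[[t]]$, compatibly with $\partial_u$ and the $\partial_{t_i}$. For $h\in\mathcal O(U^\circ)$, let $h_0\in\mathcal O(\Gamma)$ be the constant term of its Laurent expansion, and put
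\[
\operatorname{Res}\Bigl(h\,du\wedge\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_{n-1}}{t_{n-1}}\Bigr):=h_0\,du.
\]
For an exact $n$-form, we have $h=\partial_ua+\sum_it_i\partial_{t_i}c_i$ with $a,c_i\in\mathcal O(U^\circ)$, so its residue is $da_0$. Thus $\operatorname{Res}$ sends exact forms to exact forms. This discussion is valid over any base ring and commutes with base change.

\begin{proposition}\label{criterion}
Suppose that $(f,\alpha)$ has a chart such that
\begin{enumerate}
\item $\omega_f$ has no pole along $t_1=0$;
\item for some $g\in B$, the form $\operatorname{Res}\omega_g$ is not the differential of a rational function on $\Gamma$.
\end{enumerate}
Then $\alpha$ is a detected root of $b_f(s)$.
\end{proposition}

\begin{proof}
The chart and condition (1) spread out over $\mathcal O_K[1/M]$ for some number field $K$ and some positive multiple $M$ of $N$. Assume that $\alpha$ is not detected. Let $p$ be a large prime, and let $\mathfrak p$ be any prime of $K$ above $p$. Choose $k\geq0$ with $k\equiv\alpha\pmod p$, and write $Nk=N\alpha+pl$ with $l\in\mathbb Z$.

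By Lemma~\ref{jumps}, we have $I_k=I_{k+1}$. Hence $\Phi(gf^k)=\Phi(g'f^{k+1})$ for some $g'\in B_p$. By \eqref{Phi}, there is a polynomial $(n-1)$-form $\theta$ over $\mathbb F_p$ with
\[
(gf^k-g'f^{k+1})\,dy=d\theta.
\]
Pull this identity back to the reduction of $U^\circ$ modulo $\mathfrak p$, and divide by $z^{pl}$. Since $d(z^{pl})=0$, we obtain
\[
\omega_g-(\mu^*g')\,\omega_f=d\bigl(z^{-pl}\mu^*\theta\bigr).
\]
By (1), the form $(\mu^*g')\,\omega_f$ has residue zero. Therefore $\operatorname{Res}\omega_g$ is exact modulo $\mathfrak p$. This holds for almost all $\mathfrak p$, so $\operatorname{Res}\omega_g$ is exact by Corollary~\ref{exact}, contradicting (2). Hence $\alpha$ is detected, and it is a root by Proposition~\ref{MTWprop}.
\end{proof}

\subs{Plane curves.}
Let $f\in\mathbb Z[y_1,y_2]$ define a reduced curve. Its singular points are defined over $\overline{\mathbb Q}$.

\begin{proposition}\label{curves}
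If $\beta$ is an eigenexponent at a singular point $x$ of the curve, then $-\beta$ is detected.
\end{proposition}

\begin{proof}
Write $\beta=m/N$ in lowest terms, so that $0<m<N$. The surface $S=\{z^N=f\}\subset\mathbb A^3$ is normal, with an isolated singularity at $(x,0)$. Choose a resolution $\pi:Y\to S$ over $\overline{\mathbb Q}$ that is an isomorphism over $z\neq0$ and on which $z=0$ has simple normal crossings. Let $E=\bigcup_iE_i$ be the reduced fiber over $(x,0)$. Let $W\subset Y(\mathbb C)$ be the inverse image of a small open conic neighborhood of $(x,0)$. Then $H^2(W)=H^2(E)$, where all cohomology has complex coefficients.

Choose a holomorphic germ $g$ and a class $\delta$ with $T\delta=e^{2\pi i\beta}\delta$ and $\ell_\beta(g,\delta)\neq0$. Put $\omega_g=z^{-m}g\,dy$. At a smooth point of $S$ with $z=0$, the form $dy$ is divisible by $z^{N-1}$. Hence $\omega_g$ is holomorphic on $W\setminus E$.

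We first show that its class in $H^2(W\setminus E)$ is nonzero. For small $\epsilon$, the Milnor fibers $F_{z^N}$ with $|z|=\epsilon$ form a fiber bundle over a circle, contained in $W\setminus E$. Its monodromy $T^N$ fixes $\delta$. So the chain swept out by $\delta(z^N)$ can be closed up to a $2$-cycle $Z$ by adding a chain inside one fiber. The form $\omega_g$ restricts to zero on that fiber. By \eqref{expansion},
\[
\int_Z\omega_g=\pm\oint_{|z|=\epsilon}\Bigl(\int_{\delta(z^N)}\frac{g\,dy}{df}\Bigr)Nz^{N-1-m}\,dz=\pm2\pi iN\,\ell_\beta(g,\delta)\neq0.
\]
Replacing $g$ by a Taylor polynomial of high order changes $\omega_g$ by a form that is holomorphic on $W$. We will use this after passing to residues.

Let $\Sigma$ be the finite set of singular points of $E$. The smooth closed curve $E\setminus\Sigma\subset W\setminus\Sigma$ has the Gysin sequence
\[
H^0(E\setminus\Sigma)\longrightarrow H^2(W\setminus\Sigma)\longrightarrow H^2(W\setminus E)\overset{\mathrm{res}}{\longrightarrow}H^1(E\setminus\Sigma).
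\]
Here $H^2(W\setminus\Sigma)=H^2(W)=\bigoplus_iH^2(E_i)$, and the first map is given by the intersection matrix $(E_i\cdot E_j)$. This matrix is negative definite, so the first map is surjective. Thus $\mathrm{res}$ is injective, and $\mathrm{res}[\omega_g]$ is nonzero on some $E_i\setminus\Sigma$. Forms that are holomorphic on $W$ have residue zero. So we may replace $g$ by a polynomial and then, by linearity, by a monomial in $B$.

Choose an affine open set $U\subset Y$ that meets $E_i$ and no other component of $z=0$. After shrinking $U$, there are \'etale coordinates $(u,t_1)$ with $\Gamma:=E_i\cap U=\{t_1=0\}$. Together with $z$ and the projection $\mu:U\to\mathbb A^2$, they form a chart for $(f,-\beta)$. The form $\omega_f=z^{N-m}\mu^*dy$ is regular.

The restriction $H^1(E_i\setminus\Sigma)\to H^1(\Gamma)$ is injective. Hence $\omega_g$ has nonzero integral over the tube around some loop in $\Gamma$. In the coordinates $(u,t_1)$, Cauchy's formula shows that this integral is $\pm2\pi i$ times the integral of $\operatorname{Res}\omega_g$ over the loop. So $\operatorname{Res}\omega_g$ is not exact, and Proposition~\ref{criterion} applies.
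\end{proof}

\subs{Proof of Theorem \ref{ThmA}.}
The polynomial $b_f(s)$ is the least common multiple of the local polynomials $b_{f,x}(s)$, so its roots lie in $(-2,0)$. Thus $\alpha$ is the largest root in its class. By Corollary~\ref{fixed}, it is enough to show that $\alpha$ is detected. This is known for $\alpha=-1$. Otherwise, $\alpha$ is a root of $b_{f,x}(s)$ at a singular point $x$.

If $\alpha>-1$, we apply Lemma~\ref{eigen}(1) and Proposition~\ref{curves}.

If $\alpha=-1-\beta$ with $0<\beta<1$, then $-\beta$ or $\beta-1$ is detected, by Lemma~\ref{eigen}(2) and Proposition~\ref{curves}. Both numbers have the same denominator as $\alpha$. By Theorem~\ref{main}, whether a class contains a detected root depends only on its denominator. Hence $\alpha+\mathbb Z$ contains a detected root. Since $\alpha+1$ is not a root, the only root in this class is $\alpha$. $\hfill\Box$

\subs{Weighted homogeneous polynomials.}
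Let $f$ be as in Theorem~\ref{ThmB}, and put $|\bm w|=\sum_iw_i$. For $\sigma\in\frac1d\mathbb Z$, let $V_\sigma\subset B_p$ be the span of the monomials $y^{\bm a-\bm1}$ with $\bm a\in A_\sigma$. This is the part of $B_p$ of weighted degree $\sigma d-|\bm w|$. We have $fV_\sigma\subseteq V_{\sigma+1}$ and $\Phi(V_{p\gamma})=V_\gamma$, while $\Phi(V_\sigma)=0$ if $\sigma\notin\frac pd\mathbb Z$. Therefore
\begin{equation}\label{graded}
I_k=\bigoplus_{\gamma\in\frac1d\mathbb Z}\Phi(f^kV_{p\gamma-k}),\quad\text{with}\quad\Phi(f^kV_{p\gamma-k})\subseteq V_\gamma.
\end{equation}

\begin{lemma}\label{jacobian}
The following holds for all $p\gg0$. If $0\leq k\leq p-2$, and $\sigma\in\frac1d\mathbb Z$ satisfies $\sigma\leq0$ or $\sigma\geq n$, then $\Phi(f^kV_\sigma)=\Phi(f^{k+1}V_{\sigma-1})$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear, and both sides vanish if $\sigma\leq0$. The Milnor algebra of $f$ vanishes in degrees above $nd-2|\bm w|$. The monomials of these degrees span a finitely generated ideal, so they lie in $(\partial_1f,\ldots,\partial_nf)B_p$ for all $p\gg0$. Thus, for $\sigma\geq n$, the space $V_\sigma$ is spanned by elements $g\,\partial_if$ with $g$ weighted homogeneous. For these we have $\partial_ig\in V_{\sigma-1}$, and
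\[
(k+1)f^kg\,\partial_if=\partial_i(gf^{k+1})-f^{k+1}\partial_ig.
\]
Applying $\Phi$ and using \eqref{Phi} gives the inclusion $\subseteq$.
\end{proof}

\subs{Proof of Theorem \ref{ThmB}.}
Fix $\sigma$, let $p\gg0$, and put $k=p\lambda-\sigma$ with $\lambda$ as in the definition of $M_p(\sigma)$. Since $\sigma>0$ and $\sigma\neq1$, we have $0\leq k\leq p-2$. By Lemma~\ref{jumps}, the number $-\sigma$ is detected if and only if $I_k\neq I_{k+1}$ for infinitely many $p$.

For $\gamma\neq\lambda$ in $\frac1d\mathbb Z$, the number $p\gamma-k=p(\gamma-\lambda)+\sigma$ lies outside $(0,n)$. By \eqref{graded} and Lemma~\ref{jacobian}, the ideals $I_k$ and $I_{k+1}$ have the same component in $V_\gamma$. Their components in $V_\lambda$ are
\[
\Phi(f^kV_\sigma)\supseteq\Phi(f^{k+1}V_{\sigma-1}).
\]
The coefficient of $y^{\bm a-\bm1}$ in $\Phi(f^ky^{\bm b-\bm1})$ is the coefficient of $y^{p\bm a-\bm b}$ in $f^k$. So these two spaces have dimensions $r_p(\sigma)$ and $r_p(\sigma-1)$, and the theorem follows. $\hfill\Box$

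\subs{Proof of Corollary \ref{CorC}.}
(1) Take $d=d_1\cdots d_n$ and $w_i=d/d_i$. Fix $\sigma\in\frac1d\mathbb Z_{>0}$ and let $p\gg0$. Since $p\lambda-\sigma<p$, all multinomial coefficients in $f^{p\lambda-\sigma}$ are nonzero modulo $p$. Hence the $(\bm a,\bm b)$ entry of $M_p(\sigma)$ is nonzero exactly when $b_i\equiv pa_i\pmod{d_i}$ for all $i$. Each $\bm a\in A_\lambda$ satisfies $0<a_i<d_i$, so each column has at most one nonzero entry. The rank is therefore the number of nonzero rows:
\[
r_p(\sigma)=\#\Bigl\{\bm a\in A_\lambda\Bigm|\sum_i\{pa_i/d_i\}\leq\sigma\Bigr\}.
\]
This formula also holds for $\sigma\leq0$, when both sides vanish. The sums on the right lie in $\sigma+\mathbb Z$. So $r_p(\sigma)>r_p(\sigma-1)$ if and only if $\sum_i\{pa_i/d_i\}=\sigma$ for some $\bm a\in A_\lambda$. This condition depends only on $p$ modulo $d$. We conclude by Theorem~\ref{ThmB} and Dirichlet's theorem.

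(2) The roots of $b_f(s)$ are the numbers $-j/d$ with $2\leq j\leq2d-2$. Those in $[-1,0)$ are detected by Theorem~\ref{ThmA}. Let $\sigma=1+\beta$ with $0<\beta\leq1-\frac2d$, and let $m$ be the denominator of $\beta$. With $k=p\lambda-\sigma$, repeated use of Lemma~\ref{jacobian} gives
\[
\Phi(f^kV_\sigma)=\Phi(f^{k-1}V_{\sigma+1})=\cdots=\Phi(V_{p\lambda})=V_\lambda.
\]
Thus $r_p(\sigma)=\lambda d-1$, whereas $r_p(\beta)\leq\#A_\beta=\beta d-1$. By Dirichlet's theorem, $\lambda=1-\frac1m$ for infinitely many $p$. Hence $-\sigma$ is detected unless $\beta=1-\frac1m$. In that case $\beta\leq1-\frac2d$ gives $m<d$.

Finally, let $d=2g+2$ and $\sigma=\frac32$. Then $\lambda=\frac12$ and $r_p(\frac32)=g$. Writing $f(x,1)^{(p-1)/2}=\sum_ic_ix^i$, we have $M_p(\frac12)=(c_{pi-j})_{1\leq i,j\leq g}$. This is the Cartier--Manin matrix of the curve $z^2=f(x,1)$, which is invertible exactly when the reduction is ordinary; see \cite{Yui78}. The assertion now follows from Theorem~\ref{ThmB}. $\hfill\Box$

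\end{document}
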